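# Smooth intermittent maps for renewal and non-renewal processes: Application to earthquake models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct one-dimensional maps with three smooth branches that generate a given sequence of interevent times exactly in law. The interevent times need not be independent. It suffices that the process has a positive continuous Jacobian, and no rate of memory loss is required. The same construction removes, with one additional branch, the matching conditions of Collet and Galves for chains of infinite order. For Markov interevent times of any finite order our condition is also necessary. For renewal processes the map can be made infinitely differentiable away from the fixed point, whereas two smooth branches can produce only the geometric distribution. The characterization of intermittency by the indifferent fixed point thus extends to correlated events. We also show that the smallest Lyapunov exponent of a generating map is the entropy per event divided by the mean interevent time.

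## I. Introduction

Many systems alternate between long quiescent periods and sudden events. The standard deterministic model of such behavior is an interval map with finitely many smooth branches and an indifferent fixed point [1]. The standard stochastic model is a renewal process, and piecewise linear maps connect the two [2]. Akimoto, Hasumi, and Aizawa [3] constructed a piecewise linear map from a given interevent time distribution, classified intermittency by its form near the fixed point, and used it to assign a Lyapunov exponent to the process.

Two problems remain in this approach. First, the map has infinitely many corners. Smooth maps with a prescribed return time tail can be built (see, e.g., [4]), but the tail does not determine the joint law of successive intervals. Second, real interevent times are often dependent. This is the case for earthquakes [5], as Ref. [3] itself found.

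Dependent sequences have been represented by maps in the case of Markov sources [6], of certain chains with memory of variable length [7], and of chains of infinite order [8]. The most general result known to us is that of Collet and Galves [8, Theorem 4.3]. For a stationary chain with positive continuous transition probabilities, they obtain a map with one branch per symbol. The branches are $C^1$ provided that infinitely many matching identities hold, and $C^{1+\alpha}$ if the memory also decays exponentially. Identities of this kind are known constraints on smooth expanding maps [9–11]. They already fail for every non-geometric renewal process.

Here we show that one additional branch removes all of these constraints. Our results are (i) an exact $C^1$ realization of every process with a positive continuous Jacobian, stationary or not, (ii) a necessary and sufficient condition for Markov interevent times, (iii) a realization that is $C^\infty$ away from the fixed point for renewal processes and for Markov chains with proportional tails, and (iv) the minimal Lyapunov exponent.

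Section II contains the constructions and their consequences. Section III applies them to models of earthquake occurrence, and Sec. IV concludes.

## II. Smooth dynamical systems underlying event processes

### A. Processes and maps

At each time step we record $0$ if nothing happens, and one of the letters $1,\dots,d$ if an event of that type occurs. A *process* is a probability measure $P$ on $\{0,\dots,d\}^{\mathbb N}$ with no atoms and with $P[w]>0$ for every word $w$. Here $[w]$ is the set of sequences beginning with $w$. For $d=1$, the sequence $0^{m_1-1}1\,0^{m_2-1}1\cdots$ encodes the interevent times $m_1,m_2,\dots$. We write $f(m)=P(m_1=m)$ and $\mathcal F(m)=P(m_1>m)$.

We call $P$ *regular* if, for each letter $a$, the finite limit

$$\varphi_a(\omega)=\lim_{n\to\infty}\log\frac{P[a\omega_1\cdots\omega_n]}{P[\omega_1\cdots\omega_n]}\tag{1}$$

exists uniformly in $\omega$. Equivalently, $P[aw]=\int_{[w]}e^{\varphi_a}dP$ for all $w$, with a continuous Jacobian $e^{\varphi_a}>0$. The stationary regular processes are the $g$-measures with positive continuous $g$ [12]. They include the chains of Ref. [8], with time reversed as is done there.

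By a *$C^1$ map* we mean a map $T$ of $[0,1]$ with finitely many branches, each of which extends to a $C^1$ diffeomorphism of a closed interval onto $[0,1]$. The leftmost branch is increasing and has label $0$. The others have labels in $\{1,\dots,d\}$. We say that $T$ *generates* $P$ if the labels of $x,Tx,T^2x,\dots$ have law $P$ for uniformly distributed $x$. Any positive continuous initial density reduces to this case by a $C^1$ change of coordinate.

We use the following criterion, which for stationary measures is in Refs. [8,9].

**Lemma.** *Let $\nu$ be a regular process on the alphabet $\{0,\dots,e\}$, with limits $\Phi_a$ in Eq. (1). Suppose that*

$$\Phi_a\big(u\,i\,e^\infty\big)=\Phi_a\big(u\,(i+1)\,0^\infty\big)\tag{2}$$

*for all letters $a$, words $u$, and $i<e$. Then $\nu$ is generated by a $C^1$ map with $e+1$ increasing branches.*

*Proof.* Order sequences lexicographically and put $\xi(z)=\nu\{z'\le z\}$. Since $\nu$ has full support and no atoms, $\xi$ is continuous and onto $[0,1]$, carries $\nu$ to Lebesgue measure, and identifies exactly the pairs in Eq. (2). Hence $e^{\Phi_a}=\gamma_a\circ\xi$ with $\gamma_a$ positive and continuous. Moreover,

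$$\xi(az)=\xi(a0^\infty)+\int_0^{\xi(z)}\gamma_a(y)\,dy .$$

So $\psi_a:\xi(z)\mapsto\xi(az)$ is a $C^1$ diffeomorphism onto $\xi[a]$. The $\psi_a$ are the inverse branches of the required map. ∎

### B. Construction of one-dimensional maps

Let $\operatorname{var}_n\varphi$ denote the largest oscillation of $\varphi$ on a set $[w]$ with $|w|=n$.

**Theorem 1.** *(a) Every regular process on $d+1$ letters is generated by a $C^1$ map with $d+2$ increasing branches.*

*(b) If the process is also stationary and each $\operatorname{var}_n\varphi_a$ decays exponentially, the map can be chosen expanding and Lebesgue measure preserving, with branches of class $C^{1+\alpha}$ for some $\alpha>0$.*

We split the letter $d$ into two letters with the same label. This gives each interval $\xi[u]$ one free length, which we use to satisfy Eq. (2) at its right end point.

*Proof.* **Step 1: splitting a letter.** Add a letter $*=d+1$, and let $\pi$ replace $*$ by $d$. A *rule* $q$ assigns a number $q(u)\in(0,1)$ to each word $u$ of the larger alphabet. Draw $\omega$ from $P$ and copy it from left to right, changing each $d$ to $*$ with probability $q(u)$, where $u$ is the word written so far. The resulting law $\nu_q$ is a process, and its image under $\pi$ is $P$ for every $q$. It therefore suffices to find a rule for which $\nu_q$ satisfies the lemma.

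Start from a rule $q_0$ such that $\nu_{q_0}$ is regular and $q_0(u)=1/2$ whenever $u$ ends in $*$. The constant rule $1/2$ qualifies, and another choice is used in Sec. II F. Let $\tilde\varphi_a$ be the limits (1) for $\nu_{q_0}$, and let $V_n=\max_a\operatorname{var}_n\tilde\varphi_a$, so that $V_n\downarrow0$.

A *stem* is a nonempty word $v=ui$ whose last letter $i$ is not $*$. Put $v^+=u(i+1)$. The pairs in Eq. (2) are then $v*^\infty$ and $v^+0^\infty$. Define the accumulated mismatch by $G(v)=0$ for $|v|=1$ and

$$G(av)=G(v)+\tilde\varphi_a(v^+0^\infty)-\tilde\varphi_a(v*^\infty).\tag{3}$$

Thus $|G(av)-G(v)|\le V_{|v|-1}$.

**Step 2: matching.** Every word is either $*^k$ or $v*^k$, with $v$ a stem and $k\ge0$. We set $q(*^k)=q_0(*^k)$ and

$$q(v*^k)=q_0(v*^k)\,e^{C(v,k+1)-C(v,k)},\qquad C(v,0)=0,\tag{4}$$

with $C$ chosen below. Let

$$\ell(*|u)=\log\frac{q(u)}{q_0(u)},\qquad \ell(d|u)=\log\frac{1-q(u)}{1-q_0(u)},\qquad \ell(b|u)=0\quad(b<d).$$

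Then $\nu_q[w]=\nu_{q_0}[w]\,e^{L(w)}$, where $L(w)=\sum_j\ell(w_j|w_1\cdots w_{j-1})$. For $v=ui$ we require that $C(v,k)=D(v)$ for all large $k$, where

$$D(v)=G(v)+\ell(i+1|u)-\ell(i|u).\tag{5}$$

The terms $\ell(\cdot|u)$ involve only a stem shorter than $v$, so this is a recursion on $|v|$. Note that $D(v)=0$ for $|v|=1$.

On the prefixes of $z=v*^\infty$ and $z'=v^+0^\infty$, the function $L$ is eventually constant, with values

$$L(z)=L(u)+\ell(i|u)+D(v),\qquad L(z')=L(u)+\ell(i+1|u).$$

Hence $L(z')-L(z)=-G(v)$, and likewise $L(az')-L(az)=-G(av)$. If $\nu_q$ is regular, Eq. (3) gives

$$\Phi_a(z')-\Phi_a(z)=\tilde\varphi_a(z')-\tilde\varphi_a(z)-G(av)+G(v)=0,$$

which is Eq. (2). It remains to choose $C$ so that $0<q<1$ and $L(aw)-L(w)$ converges uniformly as $w$ runs through the prefixes of a sequence.

**Step 3: proof of (a).** The $V_n$ need not be summable, so we apply the correction only deep inside very long runs of $*$.

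Choose integers $N_0=0$, $N_1\ge4$, and $N_{j+1}\ge3N_j$, with $V_{N_j-1}\le2^{-j}$ for $j\ge1$. Let $s$ interpolate linearly between the values $s(N_j)=j$, and put $\delta_n=2^{-s(n)}$. Writing $K$ for constants that depend only on $V_0$, we have

$$s(n+1)-s(n)\le\min\{\tfrac14,\delta_n\},\qquad \delta_n\le4\delta_{3n},\qquad V_{n-1}\le K\delta_n .\tag{6}$$

Let $C(v,k)$ be the point of $[-R,R]$ nearest to $D(v)$, where

$$R=R(|v|,k)=\max\{0,\ s(k)-s(|v|)-1\}.\tag{7}$$

Then $C(v,k)=D(v)$ for large $k$. The increment $t=C(v,k+1)-C(v,k)$ satisfies $|t|\le\min\{1/4,\delta_k\}$. It vanishes unless $k\ge|v|$, and in that case $q_0(v*^k)=1/2$. Hence $0<q<1$, and

$$\ell(*|v*^k)=t,\qquad \ell(d|v*^k)=\log(2-e^t).\tag{8}$$

The last function is 2-Lipschitz for $|t|\le1/4$. When $k\ge|v|$, the word $u=v*^k$ has $|u|+1\le3k$. Thus $|\ell(b|u)|\le8\delta_{|u|+1}$ for every word $u$.

Equations (3), (5), and (6) now give $|D(av)-D(v)|\le K\delta_{|v|}$. The nearest point of $[-R,R]$ to $D$ is 1-Lipschitz in each of $D$ and $R$, so

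$$|C(av,k)-C(v,k)|\le K\delta_{|v|}\quad\text{for all }k.\tag{9}$$

Suppose that a stem $v$ is a prefix of $w$, followed by exactly $k$ stars and then by a letter $b$. Put $Y(v,w)=C(v,k)+\ell(b|v*^k)$, omitting the second term if $w=v*^k$. Then $L(w)$ is the sum of $Y(v,w)$ over all stems that are prefixes of $w$. One-letter stems contribute zero, so

$$L(aw)-L(w)=\sum_v\big[Y(av,aw)-Y(v,w)\big].\tag{10}$$

By Eqs. (7)–(9), the term of $v$ is at most $K\delta_{|v|}$ in absolute value, and it vanishes unless $s(k+1)>s(|v|)+1$. The next stem has length $|v|+k+1$. Consequently, the values $s(|v|)$ of the stems with nonzero terms are more than one apart. The stems with $|v|\ge n$ therefore contribute at most $2K\delta_n$ in total, for every $w$.

There are finitely many stems with $|v|<n$, and for each of them $C(v,k)$ and $C(av,k)$ are eventually constant in $k$. Their terms thus stop changing once $|w|$ exceeds a bound depending only on $n$. So the sum (10) is uniformly Cauchy, and (a) follows.

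**Step 4: proof of (b).** Take $q_0\equiv1/2$ and $S=\sum_{n\ge0}V_n$, so that $|G|\le S$. Fix an integer $M\ge4(S+1)$, and this time put

$$C(v,k)=D(v)\min\{k,M\}/M .$$

Equation (8) still holds. If $|D|\le S+1$ on stems shorter than $v$, their increments are at most $1/4$, and Eq. (5) gives $|D(v)|\le S+3/4$. By induction the rule is well defined.

Let $E_n$ be the maximum of $|D(av)-D(v)|$ over $a$ and $|v|=n$, with $E_n=0$ for $n\le0$. Equations (5) and (8) give

$$E_n\le V_{n-1}+\frac3M\max_{1\le j\le M}E_{n-j}.$$

Since $3/M<1$, $E_n$ decays exponentially. Hence $|\ell(b|au)-\ell(b|u)|$ is exponentially small in $|u|$. So $\nu_q$ is regular and $\operatorname{var}_n\Phi_a$ decays exponentially.

Because the $\Phi_a$ are bounded, the intervals $\xi[w]$ with $|w|=n$ have length at least $e^{-cn}$ for some $c$. Two points closer than this lie in the same or adjacent intervals, so their values of $\log\gamma_a$ differ by at most $2\operatorname{var}_n\Phi_a$. Thus the branches are $C^{1+\alpha}$.

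Stationarity gives $\sum_ae^{\varphi_a}=1$, so $\nu_q[w]\le P[\pi w]$ is exponentially small in $|w|$. Summability of $\operatorname{var}_n\Phi_a$ bounds the distortion, and so some iterate of $T$ is expanding. A full-branch $C^{1+\alpha}$ map with an expanding iterate has an ergodic invariant probability with a positive Hölder density [13]. The law of the labels under this measure is ergodic and equivalent to the stationary law $P$, and therefore equals $P$. Conjugating by the distribution function of the density makes Lebesgue measure invariant. Then $\sum_a\psi_a'=1$, so $T'>1$. ∎

Part (b) has a converse. A letter-to-letter image of a Hölder Gibbs measure on a full shift has a Hölder $g$-function [14]. Hence (b) describes exactly the processes generated by Lebesgue measure preserving maps with $C^{1+\alpha}$ branches.

### C. Necessary conditions

In the rest of Sec. II we take $d=1$, so that Theorem 1 gives three branches.

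**Theorem 2.** *(a) Suppose that the interevent times of a process form a homogeneous Markov chain of finite order. Then some $C^1$ map, with any number of branches, generates the process if and only if it is regular.*

*(b) For a first-order chain with initial law $f$ and transition probabilities $p(k,m)$, this is equivalent to the following three conditions:*

$$\begin{aligned}
&r_m:=f(m+1)/f(m)\to\theta>0 &&(m\to\infty),\\
&p(k,m)/f(m)\to c_k\in(0,\infty)&&(m\to\infty,\ \text{each }k),\\
&p(k+1,m)/p(k,m)\to1&&(k\to\infty,\ \text{uniformly in }m).
\end{aligned}\tag{11}$$

*For a renewal process only the first condition remains.*

*(c) A renewal process generated by a two-branch $C^1$ map has geometric interevent times.*

*Proof.* (a) Sufficiency is Theorem 1. Conversely, let $T$ generate $P$, and let $X_w$ be the set of points whose labels begin with $w$. Then $P[uw]=\int_{X_w}g_u\,dx$, where $g_u$ is the sum of $|\psi'|$ over the inverse branches $\psi$ of $T^{|u|}$ with labels $u$. This function is positive and continuous. Since $X_{0^nw}\subset[0,\mathcal F(n)]$,

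$$\frac{P[au0^nw]}{P[u0^nw]}\to\frac{g_{au}(0)}{g_u(0)}\qquad(n\to\infty),\tag{12}$$

uniformly in $w$.

For a chain of order $r$, the ratio $P[aw]/P[w]$ no longer changes under extension of $w$ once $w$ contains $r+1$ events. A sequence with fewer events has the form $u0^\infty$ and is covered by Eq. (12). Thus, given $\epsilon>0$, every sequence has a prefix over whose extensions the logarithm of the ratio varies by less than $\epsilon$. Compactness gives uniform convergence in Eq. (1).

(b) On sequences with at least two events,

$$e^{\varphi_0}=r_{m_1}\frac{p(m_1+1,m_2)}{p(m_1,m_2)},\qquad e^{\varphi_1}=\frac{f(1)\,p(1,m_1)}{f(m_1)} .$$

Regularity means that both expressions extend to positive continuous functions. Equation (11) implies this.

Conversely, continuity of $\varphi_0$ at $0^\infty$ gives $r_k\,p(k+1,m)/p(k,m)\to\theta>0$ uniformly in $m$. Averaging with weights $p(k,m)$ yields the first condition, and then the third. Continuity of $\varphi_1$ at $0^\infty$ yields the second condition for $k=1$. Continuity of $\varphi_0$ at $0^{k-1}10^\infty$ carries it from $k$ to $k+1$.

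(c) With two branches, each $X_w$ is an interval of length $P[w]$, and these lengths tend to zero as $|w|\to\infty$. If $w$ begins with $0^{m-1}1$, then $|\psi_0(X_w)|/|X_w|=r_m$. Hence $\psi_0'=r_m$ on $[\mathcal F(m),\mathcal F(m-1)]$. Continuity at the end points forces $r_m$ to be constant. ∎

Thus the corners of the piecewise linear map cannot be removed with two branches, and the number three is optimal.

### D. Construction of infinitely differentiable maps

For a first-order chain put $W(k,m)=p(k,m)/f(m)$.

**Theorem 3.** *Suppose that $r_m\to\theta>0$, that $W$ extends to a positive continuous function on $(\mathbb N\cup\{\infty\})^2$, and that for each finite $k$ the value $W(k,m)$ is constant for large $m$. Then the process is generated by a three-branch $C^1$ map whose branches are $C^\infty$ except possibly at $x=0$.*

The case $W\equiv1$ covers every renewal process that has a $C^1$ realization.

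*Proof.* **Step 1: weights.** Add a state $k=0$ with $p(0,m)=f(m)$ and $W(0,m)=1$. Put $c_k=W(k,\infty)$, $r_\infty=\theta$, and $\infty+1=\infty$. We seek continuous functions $A,B$ of $(k,m)\in\{0,\dots,\infty\}\times\{1,\dots,\infty\}$, with values in $[1/2,1]$, such that

$$\begin{aligned}
B(k,m)&=1-\kappa\,\frac{c_m}{e_m}A(k,m),\\
A(k,m)&=1-\kappa\,r_m\frac{W(k,m+1)}{W(k,m)}\frac{e_{m+1}}{c_m}B(k,m+1),
\end{aligned}\tag{13}$$

where $e_k=W(k,1)B(k,1)/B(0,1)$. The expressions multiplying $\kappa$ lie between positive constants and are Lipschitz in $(A,B)$ for the supremum norm. For small $\kappa\in(0,1/2)$, the contraction principle gives a unique solution, and it is bounded away from $1$.

Fix the resulting $e_m$ and a finite $k$. For large $m$, Eq. (13) is a closed contracting system with the same coefficients as for $k=0$. Hence $A(k,m)=A(0,m)$ and $B(k,m)=B(0,m)$ for large $m$.

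Take a $C^\infty$ function $\zeta:[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$. Set

$$b^2_{k,m}=(1-\zeta)A(k,m)+\zeta B(k,m),\qquad b^1_{k,m}=1-b^2_{k,m}.$$

**Step 2: cells.** We tile $(0,1]$ from right to left by cells $J_{1,2},J_{1,1},J_{2,2},J_{2,1},\dots$, with increasing parametrizations $\chi_{m,i}:[0,1]\to J_{m,i}$. Given any such tiling, define for finite $k$

$$\rho_k(\chi_{m,i}(y))=W(k,m)\,\frac{b^i_{k,m}(y)}{b^i_{0,m}(y)},\qquad\rho_k(0)=c_k.\tag{14}$$

By Eq. (13), the two values assigned at a junction of cells agree. Each $\rho_k$ is constant near every junction, equals $c_k$ near $0$, and equals $e_k$ near $1$. Also $\rho_0=1$. All the $\rho_k$ lie between two positive constants independent of the tiling, and they converge uniformly as $k\to\infty$.

We choose the tiling so that

$$\chi_{m,i}'(y)=Z^{-1}f(m)\,b^i_{0,m}(y)\,\rho_m(y),\tag{15}$$

where $Z$ normalizes the total length. To see that this is possible, take an affine reference tiling $\chi^0_{m,i}$ with cell lengths $f(m)/2$. Write $\chi_{m,i}=U\circ\chi^0_{m,i}$, with $U$ an increasing homeomorphism of $[0,1]$. Given $U$, Eq. (14) defines the $\rho_k$, and Eq. (15) defines a new homeomorphism $\hat U$.

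The difference quotients of $\hat U$ lie in an interval $[1/K',K']$ independent of $U$. The homeomorphisms with this property form a compact convex subset of $C[0,1]$, on which $U\mapsto\hat U$ is continuous by dominated convergence. Schauder's theorem gives a fixed point.

At the fixed point the $\chi_{m,i}$ are $C^1$ diffeomorphisms. If they are all $C^j$, each $\rho_k$ is $C^j$ by Eq. (14), and then they are $C^{j+1}$ by Eq. (15). So they are $C^\infty$.

Equations (14) and (15) imply

$$\sum_{i=1}^2(\rho_k\circ\chi_{m,i})\,\chi_{m,i}'=Z^{-1}p(k,m)\,\rho_m .\tag{16}$$

Thus $Q_k=\int_0^1\rho_k\,dx$ satisfies $ZQ_k=\sum_mp(k,m)Q_m$. The $Q_k$ lie between positive constants, so iterating this relation forces $Z=1$. Since $p(k,m)\ge(\min W)f(m)$, averaging by $p$ shrinks oscillations by a factor less than one. Hence $Q_k=Q_0=1$ for all $k$.

**Step 3: the map.** Define

$$T=\chi_{1,i}^{-1}\ \text{ on }J_{1,i},\qquad T=\chi_{m,i}\circ\chi_{m+1,i}^{-1}\ \text{ on }J_{m+1,i},\qquad T(0)=0 .$$

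The cells $J_{1,1}$ and $J_{1,2}$ are the event branches, and the remaining cells form the laminar branch. A point of $J_{m,i}$ has first interevent time $m$, and $T^m=\chi_{m,i}^{-1}$ there.

By Eq. (16), if $x$ has density $\rho_k$, then this time equals $m$ with probability $p(k,m)$, and in that case $T^mx$ has density $\rho_m$. Starting from $\rho_0=1$, induction shows that $T$ generates the chain.

The inverse of the laminar branch satisfies

$$\psi_0'(\chi_{m,i}(y))=r_m\,\frac{b^i_{0,m+1}(y)\,\rho_{m+1}(y)}{b^i_{0,m}(y)\,\rho_m(y)},\tag{17}$$

which is constant near $y=0$ and near $y=1$. Equations (13) and (15) give

$$\frac{\chi'_{m,1}(1)}{\chi'_{m,2}(0)}=\frac{\chi'_{m,1}(0)}{\chi'_{m+1,2}(1)}=\kappa$$

for every $m$. Since these ratios do not depend on $m$, the one-sided slopes of $\psi_0$ agree at each junction. So $\psi_0$ is affine near the junctions and $C^\infty$ on $(0,1]$. Finally, the right side of Eq. (17) tends uniformly to $\theta$ as $m\to\infty$, so $\psi_0$ is $C^1$ at $0$. ∎

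For a renewal process the construction is explicit. We have $\rho_k\equiv1$, the weights do not depend on $k$, and

$$B_m=(1-\kappa)\sum_{j\ge0}\kappa^{2j}\frac{f(m+j)}{f(m)},\qquad A_m=\frac{1-B_m}{\kappa}.\tag{18}$$

### E. Characterization of intermittency

A process now has many generating maps, so we must check that they describe the same intermittency. Each of them satisfies $T(\mathcal F(n))=\mathcal F(n-1)$. The mean value theorem then gives $T'(0)=1/\theta$, where $\theta=\lim r_m$. The fixed point is therefore indifferent exactly when $\theta=1$.

In this case let $x\in[\mathcal F(n),\mathcal F(n-1)]$. The function $T(x)-x$ equals $f(n)$ at the left end and has derivative $o(1)$, and the interval has length $f(n)$. Hence

$$\frac1x\int_0^x\big(T'(y)-1\big)\,dy=\frac{T(x)}x-1\sim\frac{f(n)}{\mathcal F(n)}\qquad(x\to0).\tag{19}$$

The right side depends neither on the map nor on the correlations. The classification of Ref. [3], applied to this average of $T'-1$, is thus defined for every regular process. For example, Eq. (19) gives $\beta x^{1/\beta}$ for $\mathcal F(m)=(m+1)^{-\beta}$. It gives

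$$\frac{T(x)}x-1\sim\frac\gamma\tau\,(-\log x)^{-(1-\gamma)/\gamma}\tag{20}$$

for the Weibull law $\mathcal F(m)=e^{-(m/\tau)^\gamma}$ with $0<\gamma<1$.

For the renewal maps of Eq. (18), even the derivative keeps the asymptotic form of the piecewise linear map. Suppose that $r_m\to1$ from below and $(1-r_{m+1})/(1-r_m)\to1$, as in both examples. From $B_m=1-\kappa+\kappa^2r_mB_{m+1}$ we obtain, for large $m$,

$$|B_{m+1}-B_m|\le\sum_{j\ge0}\kappa^{2j+2}\,|r_{m+j+1}-r_{m+j}|=o(1-r_m).$$

Equation (17) then gives $T'-1\sim f(m)/f(m+1)-1$, uniformly on $J_{m+1,i}$.

### F. Lyapunov exponent

Let $\lambda_n(x)=n^{-1}\sum_{k=0}^{n-1}\log|T'(T^kx)|$. Suppose that the interevent times are stationary and ergodic with mean $\mu<\infty$. Their entropy per event, $h$, is then finite.

**Theorem 4.** *Every $C^1$ map generating the process satisfies $\liminf_n\lambda_n\ge h/\mu$ almost everywhere. If the process is regular, some three-branch $C^1$ map generates it with $\lambda_n\to h/\mu$ almost everywhere.*

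*Proof.* Let $\omega$ be the label sequence of $x$, and let $I_n(x)$ be the domain of the branch of $T^n$ containing $x$. Then $|I_n(x)|\le P[\omega_1\cdots\omega_n]$, which tends to zero uniformly because $P$ has no atoms. The mean value theorem and uniform continuity of $\log|T'|$ on each branch give

$$\lambda_n(x)=-n^{-1}\log|I_n(x)|+o(1).\tag{21}$$

By the Shannon–McMillan–Breiman theorem for countable alphabets of finite entropy [15], $-j^{-1}\log P(m_1,\dots,m_j)\to h$ almost surely. Together with $(m_1+\dots+m_j)/j\to\mu$, this gives $-n^{-1}\log P[\omega_1\cdots\omega_n]\to h/\mu$. The inequality follows.

For equality, use Theorem 1(a) with the initial rule

$$q_0(u)=\varepsilon_{t(u)},\qquad\varepsilon_t=\frac2{(t+2)^2}.$$

Here $t(u)$ is the number of letters after the last $*$ of $u$, or $|u|$ if there is none. Note that $\varepsilon_0=1/2$.

We first check that $\nu_{q_0}$ is regular. Prefixing $*$ to a word leaves the splitting factors of its letters unchanged. Prefixing another letter changes them only up to the first $*$. At position $j$ the change is a factor $(1-\varepsilon_j)/(1-\varepsilon_{j-1})$ for a letter $d$, and $\varepsilon_j/\varepsilon_{j-1}$ for the first $*$. The logarithms of the former are summable, while the latter occurs at most once and tends to $1$. So the convergence in Eq. (1) is uniform.

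The final rule $q$ agrees with $q_0$ except immediately after a $*$, where $q\le e^{1/4}/2$. Given $\omega$ and all choices up to any $*$, the probability of no further $*$ is therefore at least

$$\big(1-e^{1/4}/2\big)\prod_{t\ge1}(1-\varepsilon_t)>0 .$$

So almost every sequence contains finitely many stars. For such a sequence the product of the splitting factors converges to a positive number. This product is $|I_n(x)|/P[\omega_1\cdots\omega_n]$, and Eq. (21) gives $\lambda_n\to h/\mu$. ∎

The exponent itself depends on the map. With $q_0\equiv1/2$, Step 3 of Theorem 1 gives $q(u)\to1/2$ as $|u|\to\infty$, and Eq. (21) yields $(h+\log2)/\mu$. The quantity that belongs to the process is the minimum $h/\mu$.

## III. Application to models of earthquake occurrence

Reference [3] reports three features of the Japanese catalog. Short intervals tend to follow short ones. The conditional distribution of an interval converges as the preceding interval grows. The conditional distributions share a Weibull tail. The first feature places the data outside the renewal construction.

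We analyze no data here, but the other two features are the empirical counterparts of the hypotheses of Theorem 3. A simple model with all three is

$$p(k,m)=f(m)\,[1+g(k)g(m)],\qquad g(m)=\mathbf 1_{\{m\le N\}}-1+\mathcal F(N),$$

where $f$ is a Weibull law with $\gamma<1$ and $N\ge1$ separates short from long intervals. Since $\sum_mf(m)g(m)=0$ and $|g|<1$, this is a stationary chain with marginal $f$, and $W$ is positive and eventually constant in each variable. Theorem 3 gives a three-branch map, infinitely differentiable away from $0$, that reproduces the whole joint law. By Eq. (20), its intermittency is very weak in the terminology of Ref. [3], with exponent $\eta=(1-\gamma)/\gamma$.

The correlations do not change this class, but they lower the Lyapunov exponent. For this chain Theorem 4 gives

$$\lambda_{\min}=\frac{H(m_1)-I(m_1;m_2)}{\mu},$$

where $H$ is the Shannon entropy and $I$ is the mutual information. A renewal model with the same marginal overestimates $\lambda_{\min}$ by exactly $I(m_1;m_2)/\mu$.

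Theorem 2 also supplies a test. Suppose that the conditional laws of a first-order chain are Weibull, with a shape or scale that varies with the preceding interval. Then the second condition of Eq. (11) fails, and no $C^1$ map in the sense of Sec. II A generates the chain, however many branches it has.

## IV. Conclusions

Every regular sequence of interevent times is generated exactly by a map with three $C^1$ branches. Three is the smallest number that suffices in general, and for Markov interevent times regularity is necessary. The form of the indifferent fixed point is determined by the distribution of a single interval, whereas the minimal Lyapunov exponent also reflects the correlations.

Some ingredients have earlier relatives. Quas [9] met the matching conditions on an enlarged alphabet to construct a particular non-ergodic map. Kohda [16] used symmetry between branches to obtain independent binary sequences from nonlinear maps. The sequences without $*$ in the proof of Theorem 4 form a Cantor set of positive measure, as in Bowen's $C^1$ horseshoe [17]. The new step is to solve all the matching conditions while keeping an arbitrary regular law unchanged.

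Theorem 1(a) does not assert that $T'>1$ away from the fixed point, or that an invariant density exists. We also do not know a necessary and sufficient condition for $C^1$ realization of a general process with infinite memory.
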